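\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,hmargin=2.2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Partial Plank Coverings in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakaev and Polyanskii conjectured that no family of planks covers more of the volume of a convex body than a suitable single plank of the same total width. They proved this for Euclidean balls and in the plane.

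We prove the conjecture for every centrally symmetric convex body in dimension $d$, up to a polylogarithmic factor: a family of total width $W$ covers no more than some central plank of width $C(\log d)^8W$. The previous method loses a factor of order $\sqrt d$. Our result follows from a lower bound on the uncovered volume that is valid for all convex bodies and all log-concave measures. For two planks, we prove the conjecture exactly, for every convex body in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We work in the Euclidean space $\E^d$ with norm $|\cdot|$. A \emph{plank} $P$ is the region bounded by two parallel hyperplanes, and its \emph{width} $w(P)$ is their distance. The plank is \emph{central} if it is symmetric about the origin. Since we only consider volumes, it does not matter whether planks are open or closed. By a \emph{log-concave measure} we mean a probability measure with a log-concave density. The main example is the normalized volume on a convex body. The letters $c$ and $C$ denote positive absolute constants.

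Answering a question of Tarski~\cite{Tarski}, Bang~\cite{Bang} proved that the cheapest way to cover a convex body by planks, in terms of total width, is to use one plank. K.~Bezdek~\cite[Section~5]{Bezdek} asked what happens for the ball when the total width is too small to cover it. Bakaev and Polyanskii~\cite{BP} solved his problem and proposed the following extension of Bang's theorem.

\begin{conjecture}[\cite{BP}]\label{conj}
If $K\subset\E^d$ is a convex body and $P_1,\ldots,P_n$ are planks of total width $W$, then some plank $P$ of width $W$ satisfies
\begin{equation}\label{eq:conj}
    \vol_d\Bigl(K\cap\bigcup_{i=1}^nP_i\Bigr)\leq\vol_d(K\cap P).
\end{equation}
\end{conjecture}

They proved the conjecture for balls, for planar bodies, and for simplices whose width is an altitude. All three cases come from the estimate
\begin{equation}\label{eq:lens}
    \vol_d\Bigl(K\setminus\bigcup_{i=1}^nP_i\Bigr)
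    \geq\min_{|u|=1}\vol_d\bigl((K-\tfrac W2u)\cap(K+\tfrac W2u)\bigr).
\end{equation}
In high dimensions this estimate can be very far from the conjecture. For $K=[-1,1]^d$ and $W=2/\sqrt d$, the diagonal direction shows that the right-hand side is less than $e^{-1}\vol_d(K)$. By Ball's cube slicing theorem~\cite{Ball}, a single plank leaving so little uncovered has width at least $0.89$. Thus \eqref{eq:lens} loses a factor of order $\sqrt d$ in the width. Adding up the volumes covered by the individual planks loses the same factor, already for the ball.

Our main result, Theorem~\ref{thm:symmetric}, is that \emph{for every origin-symmetric convex body in $\E^d$, $d\geq2$, inequality \eqref{eq:conj} holds with a central plank $P$ of width $C(\log d)^8W$.} There is no restriction on the number or position of the planks, on $W$, or on the shape of the body.

We deduce it from Theorem~\ref{thm:general}, which needs no symmetry. Let $p\geq1$, and suppose that every half-space meeting a certain ball of radius $a$ contains at least an $e^{-p}$ fraction of the volume of $K$. In other words, the floating body of $K$ at level $e^{-p}$ contains this ball. Then planks of total width at most $ca/(\log d)^8$ leave at least an $e^{-p/2}$ fraction of $K$ uncovered.

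We also prove Conjecture~\ref{conj} itself for two planks and an arbitrary convex body; see Theorem~\ref{thm:two}. Bezdek~\cite{Bezdek} had obtained the two-plank case for the ball.

The proof of the main result is an induction on the dimension. The inequality \eqref{eq:lens} is wasteful because it translates points of a $d$-dimensional body by a distance comparable to $W$. We instead replace the family by a random sample of at most $d/2$ planks. The sample sees only a marginal of half the dimension, to which the induction hypothesis applies. A typical point that avoids the sample, in a suitably strong sense, can then be moved off all the original planks by a much shorter displacement, of length about $pW/d$.

The displacement is produced by the volume-preserving form of Bang's argument introduced in~\cite{BP}. Repeated random halving is familiar from the approximation of zonoids by zonotopes~\cite{Talagrand90}, and contact sets from the Alexandrov--Bakelman--Pucci method.

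\section{Contact sets of plank families}

Write the planks as $P_i=\{x:|\ell_i(x)|<r_i\}$, where
\[
    \ell_i(x)=\langle x,u_i\rangle-\alpha_i,\qquad |u_i|=1,\qquad r_i>0.
\]
The \emph{potential} of the family is the convex function $\theta:=\sum_ir_i|\ell_i|$, considered together with this list of terms. Its \emph{mass} is $m(\theta):=\sum_ir_i$, that is, half the total width.

Call $x$ \emph{regular} if no $\ell_i$ vanishes at $x$. For regular $x$ and $z\in\E^d$, put
\[
    \Gamma_\theta(x,z):=\theta(x+z)-\theta(x)-\langle\nabla\theta(x),z\rangle
    =\sum_ir_ib_i(x,z),
\]
where $b_i(x,z)=2\bigl(-\sgn(\ell_i(x))\,\ell_i(x+z)\bigr)_+$. Note that
\begin{equation}\label{eq:b}
    0\leq b_i(x,z)\leq2|z|,\qquad
    b_i(x,z)+b_i(x,-z)=2\bigl(|\langle u_i,z\rangle|-|\ell_i(x)|\bigr)_+ .
\end{equation}
The \emph{contact set} of $\theta$ is
\[
    \Con(\theta):=\bigl\{x\text{ regular}:\ \Gamma_\theta(x,z)\leq|z|^2/2\text{ for all }z\in\E^d\bigr\}.
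\]

\begin{lemma}\label{lem:contact}
The contact set has the following properties.
\begin{enumerate}
\item[(a)] It is disjoint from each of the planks $P_i$.
\item[(b)] For any two potentials, $\Con(\theta+\theta')\subseteq\Con(\theta)\cap\Con(\theta')$.
\item[(c)] If all $u_i$ lie in a subspace $V$, then $\Con(\theta)$ is the preimage of the contact set of $\theta|_V$ under the orthogonal projection onto $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Con(\theta)$, take $z=-2r_i\sgn(\ell_i(x))u_i$. Then
\[
    2r_i\bigl(2r_i-|\ell_i(x)|\bigr)\leq\Gamma_\theta(x,z)\leq2r_i^2,
\]
so $|\ell_i(x)|\geq r_i$. This proves (a). Part (b) holds because $\Gamma_\theta$ is nonnegative and additive in $\theta$. Part (c) holds because $\Gamma_\theta(x,z)$ depends only on the projections of $x$ and $z$ onto $V$.
\end{proof}

\subsection{The Bang map}

The map in the next lemma is the Bang map of~\cite[Section~2.1]{BP}. We need its description as the solution of a maximization problem. For $y\in\E^d$, put
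\[
    H_y(x):=\theta(x)-\tfrac12|x-y|^2 .
\]

\begin{lemma}\label{lem:bang}
There is a measurable map $F\colon\E^d\to\E^d$ such that $F(y)$ maximizes $H_y$ and $|F(y)-y|\leq m(\theta)$ for all $y$. Moreover, for every measurable $f\geq0$,
\[
    \int_{\Con(\theta)}f(x)\,dx\geq\int_{\E^d}f(F(y))\,dy .
\]
\end{lemma}

\begin{proof}
We have $\theta=\max_\sigma\sum_i\sigma_ir_i\ell_i$, where $\sigma$ ranges over all sign vectors. For fixed $\sigma$, the function $\sum_i\sigma_ir_i\ell_i(x)-|x-y|^2/2$ is largest at $x=y+\sum_i\sigma_ir_iu_i$. Let $F(y)$ be this point for the lexicographically first $\sigma$ giving the largest value. Then $F(y)$ maximizes $H_y$ and $|F(y)-y|\leq m(\theta)$. Also, $F$ is a translation on each set of a finite measurable partition of $\E^d$.

For $x=F(y)$ and all $z$, maximality gives
\[
    \theta(x+z)-\theta(x)\leq\langle x-y,z\rangle+|z|^2/2 .
\]
Hence the convex function $\theta$ is differentiable at $x$, with $\nabla\theta(x)=x-y$. It follows that $x$ is regular and lies in $\Con(\theta)$, and that $x$ determines $y$. Thus $F$ is an injective piecewise translation into $\Con(\theta)$, which gives the inequality.
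\end{proof}

\subsection{Planks near a point}

For $h>0$, put
\begin{equation}\label{eq:NM}
    N(x):=\frac1h\sum_{i:\,|\ell_i(x)|\leq2h}r_i,
    \qquad
    M(x):=\frac1h\sum_{i:\,|\ell_i(x)|\leq2h}r_i\,u_i\otimes u_i .
\end{equation}
We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{lem:near}
Suppose that $x$ is regular and $\Gamma_\theta(x,z)\leq|z|^2/2$ whenever $|z|\geq h$. Then
\[
    \|M(x)\|\leq4+4\log\max\{N(x),1\}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$. For $0<\tau\leq1$, let $S(\tau)$ be the sum of $r_i/h$ over all $i$ with $|\ell_i(x)|\leq2h$ and $|\langle u_i,e\rangle|\geq\tau$. Take $z=(4h/\tau)e$. By \eqref{eq:b}, each of these indices satisfies $b_i(x,z)+b_i(x,-z)\geq4h$. Hence
\[
    4h^2S(\tau)\leq\Gamma_\theta(x,z)+\Gamma_\theta(x,-z)\leq16h^2/\tau^2,
\]
and so
\[
    \langle M(x)e,e\rangle=\int_0^12\tau S(\tau)\,d\tau
    \leq\int_0^12\tau\min\{N(x),4/\tau^2\}\,d\tau .
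\]
The last integral is at most $4$ if $N(x)\leq4$, and equals $4+4\log(N(x)/4)$ otherwise.
\end{proof}

\subsection{Shrinking a measure}

Call a log-concave measure \emph{$(p,a)$-wide} if every closed half-space meeting the closed ball of radius $a$ about the origin has measure at least $e^{-p}$. Marginals of log-concave measures are log-concave~\cite{Prekopa}. Therefore the marginal of a $(p,a)$-wide measure on any subspace is again $(p,a)$-wide.

We take all densities to be upper semicontinuous. If $\mu$ has density $f$, let $\mu_t$ be its image under $x\mapsto(1-t)x$. It has density
\[
    f_t(x)=(1-t)^{-d}f\bigl(x/(1-t)\bigr).
\]
If $\mu$ is $(p,1)$-wide, then $\mu_t$ is $(p,1-t)$-wide.

\begin{lemma}\label{lem:room}
Let $\mu$ be a $(p,1)$-wide measure on $\E^d$, and let $0<t\leq1/2$. Then
\[
    f(x+z)\geq e^{-t(2p+4d)}f_t(x)
    \qquad\text{for all }x\in\E^d\text{ and }|z|\leq t .
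\]
\end{lemma}

\begin{proof}
Let $f$ attain its maximum $f_*$ at $x_0$. Since $\sqrt{f(x)f_*}\leq f((x+x_0)/2)$, we have $\int\sqrt{ff_*}\leq2^d$. Put $s=2p+2d$. The closed convex set $L=\{f\geq e^{-s}f_*\}$ satisfies
\[
    \mu(\E^d\setminus L)\leq e^{-s/2}\int\sqrt{ff_*}<e^{-p}.
\]
Thus $L$ contains the unit ball. Indeed, a point of the ball outside $L$ would lie in a closed half-space disjoint from $L$.

Now $z/t\in L$, so log-concavity gives
\[
    f(x+z)\geq f\Bigl(\frac{x}{1-t}\Bigr)^{1-t}f\Bigl(\frac zt\Bigr)^{t}
    \geq e^{-st}f\Bigl(\frac x{1-t}\Bigr)=e^{-st}(1-t)^df_t(x).
\]
Finally, $1-t\geq e^{-2t}$.
\end{proof}

\section{Reduction to half the dimension}

Fix an integer $D\geq2$ and a number $p\geq1$, and put
\[
    \eps:=c_0/\log D .
\]
Here $c_0$ is a sufficiently small absolute constant; the constants $C$ in this section do not depend on it. Throughout the section,
\begin{equation}\label{eq:setting}
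    20p<d\leq D,\qquad
    \theta=\sum_ir_i|\ell_i|\text{ is a potential on }\E^d,\qquad
    R:=m(\theta)\leq\eps^8 .
\end{equation}

\subsection{The random family}

Define
\[
    q:=\lfloor d/4\rfloor,\qquad
    \rho:=\frac Rq,\qquad
    h:=\frac{p\rho}{\eps^9},\qquad
    t:=\frac{\eps^2h}{12},\qquad
    q':=\Bigl\lfloor\frac{\eps R}{3h}\Bigr\rfloor .
\]
We have $h\geq\rho$, so $q'\leq q$. Since $q\geq d/5$, we also have $t\leq5\eps p/(12d)$. In particular,
\begin{equation}\label{eq:t}
    t\leq\eps,\qquad t(2p+4d)\leq2\eps p .
\end{equation}

Choose independent random indices $i_1,\ldots,i_q$ and $j_1,\ldots,j_{q'}$, each equal to $i$ with probability $r_i/R$. Put
\[
    \hat\theta:=\rho\sum_{k=1}^q|\ell_{i_k}|,
    \qquad
    \Theta:=(1+3\eps)\hat\theta+3h\sum_{k=1}^{q'}|\ell_{j_k}| .
\]
Then $\Ex\hat\theta=\theta$, where $\Ex$ denotes expectation. The potential $\Theta$ has at most $d/2$ terms, and $m(\Theta)\leq(1+4\eps)R$. The purpose of its second sum is to keep contact points away from places where many planks pass nearby.

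We smooth the potentials at scale $h$. Let $\eta\colon\R\to\R$ be the even function with $\eta''(s)=2(1-|s|)_+$ and $\eta(s)=|s|$ for $|s|\geq1$. Replacing every $|\ell_i|$ by $h\,\eta(\ell_i/h)$ in $\theta$ and $\hat\theta$ gives convex $C^2$ functions $\theta_h$ and $\hat\theta_h$. Put
\[
    \xi:=\nabla(\theta-\theta_h)-\nabla(\hat\theta-\hat\theta_h),
    \qquad
    \Delta:=\nabla^2(\hat\theta_h-\theta_h).
\]
The matrix $\Delta$ is defined everywhere, and the vector $\xi$ at the regular points of $\theta$. Let $N$ and $M$ be as in \eqref{eq:NM}, and let $\hat M$ be the matrix corresponding to $\hat\theta$.

Call a regular point $x$ of $\theta$ \emph{good} if $x\in\Con(\Theta)$ and
\begin{enumerate}
\item[(G1)] $\Gamma_\theta(x,z)\leq(1-\eps)|z|^2/2$ whenever $|z|\geq t$;
\item[(G2)] $N(x)\leq p/\eps^2$;
\item[(G3)] $|\xi(x)|<\eps t/2$;
\item[(G4)] $\|\Delta(x)\|\leq\eps^3$, \ $|\tr\Delta(x)|\leq\eps p$, \ and \ $\|\hat M(x)\|\leq2/\eps$.
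\end{enumerate}
Conditions (G1) and (G2) do not depend on the sample. Since $t\leq h$ and $N(x)\leq R/h\leq D$, Lemma~\ref{lem:near} shows that (G1) implies
\begin{equation}\label{eq:M}
    \|M(x)\|\leq4+4\log D\leq1/\eps .
\end{equation}

\subsection{Most contact points are good}

We use three standard inequalities for a sum $Y=\sum_kY_k$ of independent identically distributed terms. In each of them $s>0$.

\smallskip
\emph{Chernoff's inequality.} If $0\leq Y_k\leq b$, then $Y\leq(1-\eps)\Ex Y$ has probability at most $\exp(-\eps^2\Ex Y/(2b))$.

\smallskip
\emph{Talagrand's inequality}~\cite{Talagrand96,Bousquet}. Let the $Y_k$ be vectors with mean zero and $|Y_k|\leq b$, and suppose that $\Ex\langle Y,e\rangle^2\leq v$ for all unit vectors $e$. Then, with probability at least $1-e^{-s}$,
\[
    |Y|\leq C\bigl(\Ex|Y|+\sqrt{vs}+bs\bigr).
\]

\emph{The matrix Bernstein inequality}~\cite[Theorem~1.4]{Tropp}. Let the $Y_k$ be symmetric $d\times d$ matrices with mean zero and $\|Y_k\|\leq b$, and suppose that $\|\Ex Y^2\|\leq v$. Then $\|Y\|\geq s$ has probability at most
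\[
    2d\exp\Bigl(-\frac{s^2}{2v+2bs/3}\Bigr).
\]

\begin{lemma}\label{lem:good}
For every regular point $x$ of $\theta$, the probability that $x$ lies in $\Con(\Theta)$ but is not good is at most $\frac\eps2e^{-p}$.
\end{lemma}

\begin{proof}
Suppose first that (G1) fails, and fix $z$ with $|z|\geq t$ and $\Gamma_\theta(x,z)>(1-\eps)|z|^2/2$. If $x\in\Con(\Theta)$, then Lemma~\ref{lem:contact}(b) gives
\[
    \Gamma_{\hat\theta}(x,z)\leq\frac{|z|^2}{2(1+3\eps)}
    \leq(1-\eps)^2\frac{|z|^2}2\leq(1-\eps)\Gamma_\theta(x,z).
\]
By \eqref{eq:b}, the left-hand side is a sum of independent terms in $[0,2\rho|z|]$. Its mean is $\Gamma_\theta(x,z)\geq|z|^2/4$. By Chernoff's inequality, the probability that $x\in\Con(\Theta)$ is at most
\[
    \exp\Bigl(-\frac{\eps^2t}{16\rho}\Bigr)
    =\exp\Bigl(-\frac{p}{192\,\eps^5}\Bigr)\leq e^{-p/\eps}.
\]

Suppose next that (G2) fails. Each index $j_k$ satisfies $|\ell_{j_k}(x)|\leq2h$ with probability $hN(x)/R\leq1$. If this happens for some $k$, then $x\notin\Con(\Theta)$ by Lemma~\ref{lem:contact}(a). So the probability that $x\in\Con(\Theta)$ is at most
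\[
    \exp\bigl(-q'hN(x)/R\bigr)\leq\exp\bigl(1-\eps N(x)/3\bigr)\leq e^{1-p/(3\eps)} .
\]

Finally, suppose that (G1) and (G2) hold, so that \eqref{eq:M} holds as well. Recall that $\rho/h=\eps^9/p$. Put
\[
    g_i:=\sgn\ell_i(x)-\eta'(\ell_i(x)/h).
\]
Then $|g_i|\leq1$, and $g_i=0$ unless $|\ell_i(x)|\leq h$. The vector $-\xi(x)$ is the sum of the vectors $\rho g_{i_k}u_{i_k}$ minus its mean. Therefore, for every unit vector $e$,
\[
    \Ex|\xi(x)|^2\leq\rho hN(x)\leq\eps^7h^2,
    \qquad
    \Ex\langle\xi(x),e\rangle^2\leq\rho h\|M(x)\|\leq\eps^8h^2/p .
\]
Apply Talagrand's inequality with $b=2\rho$ and $s=p/\eps$. With probability at least $1-e^{-p/\eps}$,
\[
    |\xi(x)|\leq C\eps^{7/2}h<\eps^3h/24=\eps t/2 .
\]

The matrix $\Delta(x)$ is the sum of the positive semidefinite matrices
\[
    \frac\rho h\,\eta''\bigl(\ell_{i_k}(x)/h\bigr)\,u_{i_k}\otimes u_{i_k}
\]
minus its mean. The same description, with $\eta''$ replaced by the indicator of $[-2,2]$, applies to $\hat M(x)-M(x)$. In both cases the Bernstein inequality applies with
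\[
    b=\frac{2\rho}h=\frac{2\eps^9}p,
    \qquad
    v=\frac{4\eps^8}p\geq\frac{4\rho}h\|M(x)\| .
\]
Taking $s=\eps^3$, we see that each of these two matrices has norm greater than $\eps^3$ with probability at most $2de^{-p/\eps}$. For the scalar $\tr\Delta(x)$ we use the same $b$, together with $v=4\eps^7\geq4\rho N(x)/h$ and $s=\eps p$. This shows that $|\tr\Delta(x)|>\eps p$ with probability at most $2e^{-p/\eps}$. In view of \eqref{eq:M}, the probability that (G3) or (G4) fails is thus at most $(4d+3)e^{-p/\eps}$.

In all three cases the probability in question is at most $7De^{-p/(3\eps)}$. Since $p\geq1$ and $\eps=c_0/\log D$, this is at most $\frac\eps2e^{-p}$ when $c_0$ is small enough.
\end{proof}

\subsection{Moving good points to the contact set}

Let $F$ be the Bang map of $\theta$. For a regular point $x$ of $\theta$, define
\begin{equation}\label{eq:G}
    G(x):=x-\nabla\theta(x)+\xi(x)
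    =x-\nabla\hat\theta(x)+\nabla(\hat\theta_h-\theta_h)(x).
\end{equation}
The first expression will show that $F(G(x))$ is close to $x$. The second shows that $G$ is $C^1$ on the open set of regular points, with derivative $I+\Delta$, because $\nabla\hat\theta$ is locally constant there.

\begin{lemma}\label{lem:move}
For every outcome of the sample, $G$ is injective on the set of good points. Every good point $x$ satisfies
\[
    |F(G(x))-x|<t,\qquad\det(I+\Delta(x))\geq e^{-6\eps p}.
\]
\end{lemma}

\begin{proof}
Let $x$ be good and put $y=G(x)$. For $|z|\geq t$, conditions (G1) and (G3) give
\[
    H_y(x+z)-H_y(x)=\Gamma_\theta(x,z)+\langle\xi(x),z\rangle-\frac{|z|^2}2
    \leq|z|\Bigl(|\xi(x)|-\frac{\eps|z|}2\Bigr)<0 .
\]
Hence the maximizer $F(y)$ of $H_y$ is at distance less than $t$ from $x$.

Next, suppose that $x'=x+z$ is also good and $G(x')=y$. Both points are within distance $t$ of $F(y)$, so $|z|\leq2t\leq h$. Both lie in $\Con((1+3\eps)\hat\theta)$, and therefore
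\[
    \langle\nabla\hat\theta(x')-\nabla\hat\theta(x),z\rangle
    =\Gamma_{\hat\theta}(x,z)+\Gamma_{\hat\theta}(x',-z)
    \leq\frac{|z|^2}{1+3\eps}\leq(1-2\eps)|z|^2 .
\]
For any point $x''$ of the segment $[x,x']$, the numbers $\eta''(\ell_i(x'')/h)$ and $\eta''(\ell_i(x)/h)$ differ by at most $4t/h$. They both vanish unless $|\ell_i(x)|\leq2h$. By (G4) and \eqref{eq:M},
\[
    \|\Delta(x'')\|\leq\|\Delta(x)\|+\frac{4t}h\bigl(\|M(x)\|+\|\hat M(x)\|\bigr)\leq\eps^3+\eps .
\]
The second expression in \eqref{eq:G} now gives
\[
    0=\langle G(x')-G(x),z\rangle
    \geq\bigl(1-(1-2\eps)-\eps^3-\eps\bigr)|z|^2=(\eps-\eps^3)|z|^2 .
\]
Thus $z=0$, which proves injectivity.

Finally, let $s_1,\ldots,s_d$ be the eigenvalues of $\Delta(x)$. Since $\Delta(x)$ is the difference of the positive semidefinite matrices $\nabla^2\hat\theta_h(x)$ and $\nabla^2\theta_h(x)$,
\[
    \sum_j|s_j|\leq\tr\nabla^2\hat\theta_h(x)+\tr\nabla^2\theta_h(x)
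    =2\tr\nabla^2\theta_h(x)+\tr\Delta(x)\leq4N(x)+\eps p .
\]
Using $\log(1+s)\geq s-s^2$ for $|s|\leq1/2$, together with (G2) and (G4), we obtain
\[
    \log\det(I+\Delta(x))\geq\tr\Delta(x)-\eps^3\sum_j|s_j|\geq-6\eps p .
    \qedhere
\]
\end{proof}

The two lemmas together compare the original family with the random one.

\begin{corollary}\label{cor:step}
In the setting \eqref{eq:setting}, every $(p,1)$-wide measure $\mu$ on $\E^d$ satisfies
\[
    \mu(\Con(\theta))\geq e^{-8\eps p}\Bigl(\Ex\,\mu_t(\Con(\Theta))-\frac\eps2e^{-p}\Bigr).
\]
\end{corollary}

\begin{proof}
Fix the sample and let $T$ be the set of good points. By Lemmas~\ref{lem:room} and~\ref{lem:move} and by \eqref{eq:t}, we have $f(F(G(x)))\geq e^{-2\eps p}f_t(x)$ for $x\in T$. Since $G$ is injective on $T$, Lemma~\ref{lem:bang} and the change of variables $y=G(x)$ give
\[
    \mu(\Con(\theta))\geq\int_{\E^d}f(F(y))\,dy
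    \geq\int_Tf(F(G(x)))\det(I+\Delta(x))\,dx
    \geq e^{-8\eps p}\mu_t(T).
\]
The measure $\mu_t$ does not depend on the sample, and almost every point is regular. Hence Lemma~\ref{lem:good} and Fubini's theorem give
\[
    \Ex\,\mu_t(T)\geq\Ex\,\mu_t(\Con(\Theta))-\frac\eps2e^{-p}.
    \qedhere
\]
\end{proof}

\section{Symmetric convex bodies}

We first iterate the reduction. This step applies to all log-concave measures.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ with the following property. Let $\mu$ be a log-concave measure on $\E^d$, $d\geq2$, and let $p\geq1$. Suppose that every closed half-space meeting a certain closed ball of radius $a$ has measure at least $e^{-p}$. If planks $P_1,\ldots,P_n$ have total width at most $ca/(\log d)^8$, then
\[
    \mu\Bigl(\E^d\setminus\bigcup_{i=1}^nP_i\Bigr)\geq e^{-p/2}.
\]
\end{theorem}

\begin{proof}
Denote the given dimension by $D$, and put $\eps=c_0/\log D$ and $k_0=\lceil\log_2D\rceil$. For small $c_0$,
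\[
    9(k_0+1)\eps\leq1/2,\qquad(1+6\eps)^{k_0}\leq2 .
\]
We prove the following assertion by induction on $k=0,\ldots,k_0$.

\smallskip
\emph{If $1\leq d\leq\min\{2^k,D\}$, the measure $\mu$ on $\E^d$ is $(p,a)$-wide, and $m(\theta)\leq\eps^8(1+6\eps)^{-k}a$, then}
\[
    \mu(\Con(\theta))\geq e^{-9(k+1)\eps p}.
\]

The potential $x\mapsto a^{-2}\theta(ax)$ has mass $m(\theta)/a$ and contact set $a^{-1}\Con(\theta)$. So we may assume that $a=1$.

Suppose first that $d\leq20p$; this includes the case $k=0$. Lemma~\ref{lem:bang} and Lemma~\ref{lem:room}, with $t=m(\theta)\leq\eps^8$, give
\[
    \mu(\Con(\theta))\geq\int f(F(y))\,dy\geq e^{-t(2p+4d)}\geq e^{-82\eps^8p}\geq e^{-\eps p}.
\]

Suppose now that $d>20p$, so that \eqref{eq:setting} holds. For each outcome of the sample, the normals of the terms of $\Theta$ span a subspace $V$ of dimension at most $d/2\leq2^{k-1}$. The marginal of $\mu_t$ on $V$ is $(p,1-\eps)$-wide, and
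\[
    \frac{m(\Theta)}{1-\eps}\leq\frac{1+4\eps}{1-\eps}\,m(\theta)\leq\eps^8(1+6\eps)^{-(k-1)} .
\]
By Lemma~\ref{lem:contact}(c) and the induction hypothesis,
\[
    \mu_t(\Con(\Theta))\geq e^{-9k\eps p}\geq e^{-p}.
\]
Corollary~\ref{cor:step} then yields
\[
    \mu(\Con(\theta))\geq e^{-8\eps p}\Bigl(1-\frac\eps2\Bigr)e^{-9k\eps p}\geq e^{-9(k+1)\eps p},
\]
which completes the induction.

To prove the theorem, take $c=c_0^8$ and move the center of the ball to the origin. The potential $\theta$ of the given planks has mass at most $\eps^8a/2$. The assertion with $k=k_0$ gives $\mu(\Con(\theta))\geq e^{-p/2}$. By Lemma~\ref{lem:contact}(a), the set $\Con(\theta)$ is uncovered.
\end{proof}

For a symmetric measure, the hypothesis of Theorem~\ref{thm:general} is exactly a bound on the measure of central planks.

\begin{theorem}\label{thm:symmetric}
Let $K\subset\E^d$, $d\geq2$, be an origin-symmetric convex body, and let $P_1,\ldots,P_n$ be planks of total width $W$. Then there is a central plank $P$ of width $C(\log d)^8W$ such that
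\[
    \vol_d\Bigl(K\cap\bigcup_{i=1}^nP_i\Bigr)\leq\vol_d(K\cap P).
\]
The same holds for every even log-concave measure in place of the volume on $K$.
\end{theorem}

\begin{proof}
Let $\mu$ be an even log-concave measure. With $c$ as in Theorem~\ref{thm:general}, put $A=2c^{-1}(\log d)^8\geq2$ and $a=AW/2$. For a unit vector $u$ and $s\geq0$, put
\[
    T_u(s):=\mu\{x:|\langle x,u\rangle|>s\}=2\mu\{x:\langle x,u\rangle>s\}.
\]
The minimum of $T_u(a)$ over $u$ is attained, and it is the measure left uncovered by the best central plank of width $AW$. If it is zero, there is nothing to prove. Otherwise, write it as $e^{-\lambda}$. We have to show that the planks $P_i$ leave a set of measure at least $e^{-\lambda}$ uncovered.

If $\lambda\geq\log2$, then $\mu$ is $(p,a)$-wide with $p=\lambda+\log2\geq1$. Since $W=ca/(\log d)^8$, Theorem~\ref{thm:general} shows that the uncovered set has measure at least $e^{-p/2}\geq e^{-\lambda}$.

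Suppose that $\lambda<\log2$. The function $T_u$ is log-concave and $T_u(0)=1$. Hence $T_u(s)\geq e^{-\lambda s/a}$ for $0\leq s\leq a$. The one-dimensional marginals of $\mu$ are even and log-concave, so no translate of a central plank has larger measure than that plank. Therefore
\[
    \sum_{i=1}^n\mu(P_i)
    \leq\sum_{i=1}^n\bigl(1-e^{-\lambda w(P_i)/(2a)}\bigr)
    \leq\frac\lambda A\leq\frac\lambda2\leq1-e^{-\lambda}.
    \qedhere
\]
\end{proof}

\section{Two planks}

For two planks neither symmetry nor an extra factor is needed. The uncovered set consists of four quadrants. We translate them, without increasing their measures, until they fill the complement of one plank.

\begin{lemma}\label{lem:two}
Let $\nu$ be the convolution of a log-concave measure on $\R^2$ with a nondegenerate Gaussian measure, and let $a,b>0$. Then there is a strip of width $2(a+b)$, parallel to one of the coordinate axes, whose measure is at least
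\[
    \nu\bigl(\{|x|\leq a\}\cup\{|y|\leq b\}\bigr).
\]
\end{lemma}

\begin{proof}
For signs $\sigma,\tau\in\{+,-\}$, put
\[
    Q_{\sigma\tau}(s,t):=\nu\{(x,y):\sigma x>s,\ \tau y>t\}.
\]
This function is log-concave by Pr\'ekopa's theorem~\cite{Prekopa}. It is also $C^1$, with negative partial derivatives. The tangent plane to $\log Q_{\sigma\tau}$ at $(a,b)$ therefore gives a number $\kappa_{\sigma\tau}>0$ such that
\begin{equation}\label{eq:tangent}
    Q_{\sigma\tau}(s,t)\leq Q_{\sigma\tau}(a,b)
    \qquad\text{whenever}\qquad
    \kappa_{\sigma\tau}(s-a)+(t-b)=0 .
\end{equation}
Put
\[
    s_\sigma:=a+\frac{2b}{\kappa_{\sigma+}+\kappa_{\sigma-}},
    \qquad
    t_{\sigma\tau}:=b-\kappa_{\sigma\tau}(s_\sigma-a).
\]
Then $t_{\sigma+}+t_{\sigma-}=0$. So, up to a null set, the half-plane $\{\sigma x>s_\sigma\}$ is the union of the two quadrants $\{\sigma x>s_\sigma,\ \tau y>t_{\sigma\tau}\}$. By \eqref{eq:tangent}, the complement of the strip $\{-s_-\leq x\leq s_+\}$ has measure at most $\sum_{\sigma,\tau}Q_{\sigma\tau}(a,b)$. This sum is the measure left uncovered by the two given strips. The new strip has width $2a+2bS$, where
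\[
    S:=\sum_\sigma\frac1{\kappa_{\sigma+}+\kappa_{\sigma-}} .
\]
Exchanging the coordinates, we obtain a strip with the same property in the other direction. Its width is $2b+2aS'$, where
\[
    S':=\sum_\tau\frac1{\kappa_{+\tau}^{-1}+\kappa_{-\tau}^{-1}} .
\]

The function $(\alpha,\beta)\mapsto(\alpha^{-1}+\beta^{-1})^{-1}$ is concave and positively homogeneous, hence superadditive. This gives
\[
    S'\leq\Bigl(\frac1{\kappa_{++}+\kappa_{+-}}+\frac1{\kappa_{-+}+\kappa_{--}}\Bigr)^{-1}=\frac1S .
\]
Thus $\min\{S,S'\}\leq1$, and one of the two strips has width at most $2(a+b)$. Enlarge it if necessary.
\end{proof}

\begin{theorem}\label{thm:two}
Let $K\subset\E^d$ be any convex body, and let $P_1,P_2$ be planks. Then there is a plank $P$ of width $w(P_1)+w(P_2)$, parallel to $P_1$ or to $P_2$, such that
\[
    \vol_d\bigl(K\cap(P_1\cup P_2)\bigr)\leq\vol_d(K\cap P).
\]
\end{theorem}

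\begin{proof}
Suppose that the planks are parallel. The volumes of the sections of $K$ parallel to them form a unimodal function on the line. Among all sets of a given length, the integral of such a function is largest on an interval.

Otherwise, let $\nu_0$ be the image of the normalized volume on $K$ under the map $(\ell_1,\ell_2)\colon\E^d\to\R^2$. It is log-concave. Apply Lemma~\ref{lem:two}, with $a=r_1$ and $b=r_2$, to the convolutions of $\nu_0$ with centered Gaussian measures whose variances tend to zero. These convolutions converge to $\nu_0$ in total variation. Moreover, the supremum of $\nu_0$ over the strips of width $2(r_1+r_2)$ parallel to the axes is attained. So the conclusion of the lemma holds for $\nu_0$, and we take $P$ to be the preimage of the resulting strip.
\end{proof}

\section{Discussion}

Conjecture~\ref{conj} with the factor $1$ remains open for three or more planks in dimensions $d\geq3$. The logarithms in Theorem~\ref{thm:symmetric} come mainly from the number of halvings of the dimension, each of which uses up part of the width and part of the measure. We have not tried to optimize the exponent $8$. By passing to a marginal, one may replace $\log d$ by the logarithm of the dimension spanned by the normals of the planks, provided that this dimension is at least two. In particular, for $n\geq2$ planks the factor is at most $C(\log n)^8$ in every dimension.

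Symmetry enters only in the passage from Theorem~\ref{thm:general} to Theorem~\ref{thm:symmetric}. For a general body, the conjecture concerns half-spaces on the two sides of a plank, whereas Theorem~\ref{thm:general} requires a ball inside the floating body. The ball is needed because the displacement in Lemma~\ref{lem:move} may point in any direction. We do not know whether Theorem~\ref{thm:symmetric}, with a plank that need not be central, holds for all convex bodies.

Lemma~\ref{lem:two} makes no use of the Euclidean structure. Rescaling $\ell_1$ and $\ell_2$ shows that Theorem~\ref{thm:two} remains true when widths are measured in an arbitrary norm. In particular, it contains the known two-plank case of Bang's conjecture on relative widths; see~\cite{Gardner,Verreault} for the history of that case.

\begin{thebibliography}{Tal96}

\bibitem[Bal86]{Ball}
K.~Ball, \emph{Cube slicing in $\mathbf R^n$}, Proc. Amer. Math. Soc. \textbf{97} (1986), 465--473.

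\bibitem[Ban51]{Bang}
T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem[Bez13]{Bezdek}
K.~Bezdek, \emph{Tarski's plank problem revisited}, in: Geometry---Intuitive, Discrete, and Convex, Bolyai Soc. Math. Stud. \textbf{24}, 2013, 45--64.

\bibitem[Bou02]{Bousquet}
O.~Bousquet, \emph{A Bennett concentration inequality and its application to suprema of empirical processes}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 495--500.

\bibitem[BP26]{BP}
E.~Bakaev and A.~Polyanskii, \emph{Optimal partial plank coverings}, arXiv:2607.27483 (2026).

\bibitem[Gar88]{Gardner}
R.~J.~Gardner, \emph{Relative width measures and the plank problem}, Pacific J. Math. \textbf{135} (1988), 299--312.

\bibitem[Pr\'e73]{Prekopa}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

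\bibitem[Tal90]{Talagrand90}
M.~Talagrand, \emph{Embedding subspaces of $L_1$ into $\ell_1^N$}, Proc. Amer. Math. Soc. \textbf{108} (1990), 363--369.

\bibitem[Tal96]{Talagrand96}
M.~Talagrand, \emph{New concentration inequalities in product spaces}, Invent. Math. \textbf{126} (1996), 505--563.

\bibitem[Tar32]{Tarski}
A.~Tarski, \emph{Uwagi o stopniu r\'ownowa\.zno\'sci wielok\k{a}t\'ow}, Parametr \textbf{2} (1932), 310--314.

\bibitem[Tro12]{Tropp}
J.~A.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem[Ver22]{Verreault}
W.~Verreault, \emph{Plank theorems and their applications: a survey}, arXiv:2203.05540 (2022).

\end{thebibliography}

\end{document}
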